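\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts}
\title{Torsion characters and largeness of finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{thm}{section}

\newcommand{\al}{\alpha}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\begin{abstract}
Let $G$ be a finitely presented group. We give a short, elementary proof of Koberda's theorem that $G$ is large exactly when some finite index subgroup has infinitely many torsion points on its Alexander variety, or equivalently has finite abelian covers of unbounded first Betti number. The proof takes place in a single cyclic cover, and uses neither Laurent's theorem on torsion points nor Lackenby's theorems on largeness. It is also effective: one torsion point whose order exceeds an explicit bound is enough.
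\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}
Let $X$ be a finite CW complex. All complexes and covers in this paper are connected. Write $F_2$ for the free group on two generators. Both $X$ and $\pi_1(X)$ are called {\bf large} when some finite index subgroup of $\pi_1(X)$ maps onto $F_2$. Our purpose is to give a simple proof of the following theorem of Koberda \cite{Kob}:

\begin{thm}\label{t:large}
For a finite CW complex $X$, these three conditions are equivalent:
\begin{enumerate}
\item
$X$ is large.
\item
Some finite cover $Y$ of $X$ admits, for every $N$, a finite abelian cover $Y_N\to Y$ with $b_1(Y_N)\geq N$.
\item
Some finite cover $Y$ of $X$ has infinitely many torsion points on its Alexander variety $V_1(Y)$.
\end{enumerate}
\end{thm}

We recall the definition of $V_1$ in Section \ref{s:back}. The substance of Theorem \ref{t:large} is that (3) implies (1), and we prove this in a sharper form:

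\begin{thm}\label{t:one}
Let $G$ be presented by $r\geq 1$ generators and finitely many relators whose lengths add up to at most $L$, where $L$ is a positive integer. If $V_1(G)$ contains a character $\chi$ of finite order
\[n>B:=(4rL^2)^{2r},\]
then $\ker\chi$ surjects onto $F_2$.
\end{thm}

The proof compares two numbers attached to the $n$--fold cyclic cover defined by $\chi$. The Galois conjugates of $\chi$ force the first Betti number of this cover to be at least $\varphi(n)\geq n/\log_2(2n)$. The pigeonhole principle gives a cohomologically nontrivial cocycle supported on $O(n^{1-1/r})$ edges. The first number is much bigger than the second, so there is room for an independent cocycle that stays away from the first one. Together the two cocycles define a homomorphism to $F_2$ with nonabelian image.

It follows that the covers $Y_N$ in Theorem \ref{t:large} themselves witness largeness, once $N$ passes an explicit threshold:

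\begin{cor}\label{c:betti}
Let $G$, $r$ and $B$ be as in Theorem \ref{t:one}, and let $K$ be a normal subgroup of $G$ with $G/K$ finite abelian. If $b_1(K)>rB^{r+1}$, then $K$ surjects onto $F_2$.
\end{cor}

\subsection{Notes and references}
The proof of Theorem \ref{t:large} in \cite{Kob} rests on two substantial results. Laurent's theorem \cite{Lau} turns infinitely many torsion points into a translated subtorus of positive dimension in $V_1$. From this subtorus one builds a tower of $p$--power covers with linear growth of homology and without property ($\tau$), and a theorem of Lackenby \cite{La2} then gives largeness. The second step can be replaced by a criterion for cyclic covers, such as that of Howie \cite{How} and Button \cite[Theorem 2.1]{But}, or that of Lackenby \cite[Theorem 1.10]{La3}. Those routes still require both the subtorus and a separate largeness theorem. The proof below requires neither. Apart from the cellular homology of covering spaces, it assumes only the irreducibility of cyclotomic polynomials and the Nielsen--Schreier theorem.

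The closest earlier argument is in Lackenby's paper \cite{La1}, and the pigeonhole step in our Lemma \ref{l:small} is taken from his Lemma 3.4. He uses it to bound the width of a Cayley graph. He then obtains a free quotient, under a quantitative hypothesis, by sweeping out the cover, dividing it into two balanced halves and passing to a further cover \cite[Theorems 4.1 and 4.2]{La1}. We replace that construction by a formula for one cocycle and a dimension count. The principle that disjoint cocycles give free quotients is classical, and the idea of combining a small cocycle with large homology is again Lackenby's; see \cite[Theorems 3.1 and 6.1]{La2} and \cite[Theorem 4.1]{La3}. Our Lemma \ref{l:free} is an integral version of these ideas, in which the cocycles need not be made embedded or nonseparating.

Playing Galois conjugates against Diophantine approximation is a familiar way to find torsion cosets in subvarieties of tori; see \cite{BZ} and \cite[Section 3.4]{MT}. The observation made here is that one need not find a torsion coset at all. The bound $b_1\geq\varphi(n)$ is not linear in $n$, but it is already strong enough to be compared with the size of a cocycle.

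\section{Acknowledgements}
Theorem \ref{t:large} is due to T. Koberda. The geometric ideas in the present proof derive from the work of M. Lackenby cited above.

\section{Background}\label{s:back}
\subsection{Euler's function}
We need one standard estimate for Euler's function $\varphi$.

\begin{lemma}\label{l:phi}
For every $n\geq 1$ we have $\varphi(n)\geq n/\lfloor\log_2(2n)\rfloor$.
\end{lemma}
\begin{proof}
Let $p_1<\cdots<p_k$ be the primes dividing $n$. Then $p_j\geq j+1$, so
\[\frac{\varphi(n)}{n}=\prod_{j=1}^k\Big(1-\frac{1}{p_j}\Big)\geq\prod_{j=1}^k\frac{j}{j+1}=\frac{1}{k+1}.\]
Since $2^k\leq n$, the integer $k+1$ is at most $\log_2(2n)$.
\end{proof}

\subsection{Abelian covers and the Alexander variety}
Fix a finite presentation
\[G=\langle x_1,\ldots,x_r\mid R\rangle,\]
with $r$ and $L$ as in Theorem \ref{t:one}, and let $P$ be its presentation complex. A surjection $\al:G\to A$ onto a finite abelian group defines a cover $P_{\al}$ of $P$ with fundamental group $\ker\al$. The vertices of $P_{\al}$ are the elements of $A$. For each $v\in A$ and each $i$ there is an edge $(v,i)$ from $v$ to $v\al(x_i)$. For each $v\in A$ and each $w\in R$ there is a $2$--cell, attached along the edge path which starts at $v$ and spells $w$.

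For a character $\chi\in\Hom(G,\bC^*)$, the twisted homology $H_1(G,\bC_{\chi})$ is the middle homology of the twisted cellular chain complex of $P$,
\begin{equation}\label{e:complex}
\bC^{R}\longrightarrow\bC^r\longrightarrow\bC.
\end{equation}
The first map is given by the Alexander matrix evaluated at $\chi$, and the second by the numbers $\chi(x_i)-1$. All we need to know is that the entries of both matrices are fixed integral Laurent polynomials evaluated at $(\chi(x_1),\ldots,\chi(x_r))$. Put
\[d(\chi)=\dim H_1(G,\bC_{\chi}),\]
so that $0\leq d(\chi)\leq r$. The {\bf Alexander variety} is
\[V_1(G)=\{\chi\mid d(\chi)\geq 1\},\]
and $V_1(Y)$ means $V_1(\pi_1(Y))$. Defining $V_1$ by the rank of the Alexander matrix, as in \cite{Hir}, can affect only whether the trivial character belongs to it, and this is irrelevant here. A {\bf torsion point} is a character of finite order. A character of order $n$ maps $G$ onto the group of $n^{th}$ roots of unity, so there are at most $n^r$ such characters.

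The group algebra $\bC[A]$ is the direct sum of the one--dimensional representations of $A$. Accordingly, the cellular chain complex of $P_{\al}$ over $\bC$ is the direct sum of the complexes (\ref{e:complex}) for the characters $\chi$ that factor through $\al$. This gives the well--known formula (cf. \cite{Hir})
\begin{equation}\label{e:betti}
b_1(\ker\al)=b_1(P_{\al})=\sum_{\chi\text{ factors through }\al}d(\chi).
\end{equation}

\subsection{Cocycles and free quotients}
Let $Z$ be a finite $2$--complex whose $2$--cells are attached along edge paths, and let $c$ be a cellular $1$--cocycle on $Z$. Say that $c$ {\bf meets} a $2$--cell if $c$ is nonzero on some edge of its attaching path. Let $E(c)$ be the set of all edges occurring in the attaching paths of the $2$--cells that $c$ meets.

\begin{lemma}\label{l:free}
Let $c$ be an integral cocycle whose class in $H^1(Z,\bQ)$ is nonzero. If $b_1(Z)>|E(c)|+1$, then $\pi_1(Z)$ surjects onto $F_2$.
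\end{lemma}
\begin{proof}
Vanishing on $E(c)$ imposes at most $|E(c)|$ linear conditions on a rational cocycle. The classes of the cocycles that vanish on $E(c)$ therefore form a subspace of $H^1(Z,\bQ)$ of dimension at least $b_1(Z)-|E(c)|\geq 2$. Choose such a cocycle $c'$ whose class is independent of $[c]$, and scale it to be integral. By construction, no $2$--cell is met by both $c$ and $c'$.

Orient the edges of $Z$, and label each edge $e$ by
\[a^{c(e)}b^{c'(e)}\in F_2=\langle a,b\rangle.\]
An edge traversed backwards contributes the inverse of its label. Around any $2$--cell, either all the labels are powers of $a$ or all are powers of $b$. Their product is then trivial, because $c$ and $c'$ are cocycles. So multiplying labels along loops defines a homomorphism $f:\pi_1(Z)\to F_2$.

The composition of $f$ with the abelianization $F_2\to\bZ^2$ is $([c],[c'])$, whose image has rank two. Hence the image of $f$ is not cyclic. By the Nielsen--Schreier theorem it is free of rank at least two, and so it surjects onto $F_2$.
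\end{proof}

\section{Torsion characters and largeness}
We keep the notation of Section \ref{s:back}. We first show that a torsion point of large order produces a large amount of homology.

\begin{lemma}\label{l:galois}
If $\chi\in V_1(G)$ has finite order $n$, then $b_1(\ker\chi)\geq\varphi(n)$.
\end{lemma}
\begin{proof}
Let $\zeta$ be a primitive $n^{th}$ root of unity, and let $j$ be prime to $n$. The field automorphism $\zeta\mapsto\zeta^j$ of $\bQ(\zeta)$ carries the matrices of (\ref{e:complex}) for $\chi$ to those for $\chi^j$, and it preserves ranks. Thus $d(\chi^j)=d(\chi)\geq 1$. There are $\varphi(n)$ distinct characters $\chi^j$ of this kind, and each factors through $\chi:G\to\chi(G)$. Now apply (\ref{e:betti}).
\end{proof}

Next we show that every abelian cover of large degree carries a small cocycle.

\begin{lemma}\label{l:small}
Let $\al:G\to A$ be a surjection onto an abelian group of finite order $n$, and let $Q\geq L$ be an integer with $Q^r<n$. Then $P_{\al}$ carries an integral cocycle $c$ which is nonzero in $H^1(P_{\al},\bQ)$ and satisfies
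\[|E(c)|\leq L^2n/Q.\]
\end{lemma}
\begin{proof}
Divide $\bR/\bZ$ into $Q$ half--open arcs of length $1/Q$. There are $n>Q^r$ homomorphisms $A\to\bR/\bZ$, so two of them agree, for every $i$, on which arc contains the image of $\al(x_i)$. Let $\theta\neq 0$ be their difference. Then $\theta(\al(x_i))$ is represented by a real number $t_i$ with $|t_i|<1/Q$, and the $t_i$ are not all zero. For $v\in A$, let $h(v)\in[0,1)$ represent $\theta(v)$. Define
\[c(v,i)=h(v)+t_i-h(v\al(x_i)).\]
This is an integer because $\theta$ is a homomorphism, and therefore $c(v,i)=\lfloor h(v)+t_i\rfloor$.

When we sum $c$ along a closed edge path, the terms involving $h$ cancel. What remains is the sum of $\pm t_i$ over the letters $x_i^{\pm1}$ of the word that the path spells. For a relator, this sum is an integer of absolute value less than $L/Q\leq 1$, so it is zero. Thus $c$ is a cocycle. For a closed path spelling $x_i^n$ the sum is $nt_i$, which is nonzero for some $i$. Thus $[c]\neq 0$.

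Now fix $i$. The integers $c(v,i)=\lfloor h(v)+t_i\rfloor$ are all nonnegative if $t_i\geq 0$, and all nonpositive if $t_i<0$. Their sum over $v\in A$ is $nt_i$, because $v\mapsto v\al(x_i)$ permutes $A$. Hence at most $n|t_i|<n/Q$ of them are nonzero.

Finally, fix a relator $w$ and a position in $w$, occupied by $x_i^{\pm1}$ say. In the $n$ two--cells of $P_{\al}$ that correspond to $w$, this position is filled by each of the $n$ edges $(v,i)$ exactly once. So $c$ is nonzero at this position in at most $n/Q$ of these cells. There are at most $L$ positions in all the relators together, so $c$ meets at most $Ln/Q$ two--cells. Each of them has at most $L$ edges.
\end{proof}

The two theorems now follow by comparing these estimates.

\begin{proof}[Proof of Theorem \ref{t:one}]
Put $Q=2L^2\lfloor\log_2(2n)\rfloor$, so that $Q\geq L$. Clearly $Q^r<n$ for large $n$, and the hypothesis $n>B$ is enough. Indeed, $y=n^{1/(2r)}$ satisfies $y>4rL^2\geq 4$, so that $\log_2y\leq y-1$ and
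\[Q\leq 2L^2(1+2r\log_2y)\leq 4rL^2y<y^2=n^{1/r}.\]
Apply Lemma \ref{l:small} to $\chi:G\to\chi(G)$ to obtain a cocycle $c$ on $P_{\chi}$. By Lemmas \ref{l:galois} and \ref{l:phi}, and because $L^2n/Q>1$, we have
\[b_1(P_{\chi})\geq\varphi(n)\geq\frac{2L^2n}{Q}>|E(c)|+1.\]
By Lemma \ref{l:free}, the group $\pi_1(P_{\chi})=\ker\chi$ surjects onto $F_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}]
Assume (1), and choose a finite cover $Y$ with a surjection $f:\pi_1(Y)\to F_2$. The kernel of a surjection $F_2\to\bZ/N\bZ$ is free of rank $N+1$. Its preimage under $f$ maps onto it, and so defines a cyclic cover $Y_N\to Y$ with $b_1(Y_N)\geq N+1$. This gives (2).

Assume (2), and choose a finite presentation of $G=\pi_1(Y)$ with $r$ generators. Each nonzero term in (\ref{e:betti}) is at most $r$ and comes from a torsion point of $V_1(G)$. So $V_1(G)$ has at least $N/r$ torsion points for every $N$. This gives (3).

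Assume (3). The group $G=\pi_1(Y)$ has only finitely many characters of each finite order, so $V_1(G)$ has torsion points of arbitrarily large order. By Theorem \ref{t:one}, the kernel of one of them surjects onto $F_2$. This kernel has finite index in $\pi_1(X)$, which gives (1).
\end{proof}

\section{Applications of Theorem \ref{t:one}}
\subsection{Betti numbers of abelian covers}
We prove the corollary stated in the introduction.

\begin{proof}[Proof of Corollary \ref{c:betti}]
By (\ref{e:betti}), more than $B^{r+1}$ points of $V_1(G)$ factor through $G/K$. At most $\sum_{m\leq B}m^r\leq B^{r+1}$ characters of $G$ have order at most $B$. So some $\chi\in V_1(G)$ which is trivial on $K$ has finite order greater than $B$. Theorem \ref{t:one} gives a surjection $\ker\chi\to F_2$. The image of $K$ has finite index in $F_2$, so it is free of rank at least two.
\end{proof}

\subsection{Groups of deficiency at least two}
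As in \cite{Kob}, one recovers the theorem of Baumslag and Pride \cite{BP}.

\begin{cor}
If $|R|\leq r-2$, then $G=\langle x_1,\ldots,x_r\mid R\rangle$ is large.
\end{cor}
\begin{proof}
Counting dimensions in (\ref{e:complex}) gives $d(\chi)\geq r-1-|R|\geq 1$ for every character $\chi$. Taking $\chi$ trivial shows that $G$ surjects onto $\bZ$. So $G$ has a character of order $B+1$. This character lies in $V_1(G)$, and Theorem \ref{t:one} applies.
\end{proof}

\end{document}
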